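\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\fin}{\unlhd_f}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On free products of groups with the HL-property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20E06, 20E26; Secondary 03C13, 20E08}
\keywords{HL-property, free product, Bass--Serre tree, EPPA,
ultraextensive, Gaifman clique}

\begin{abstract}
We give a short proof of the theorem of Etedadialiabadi and Gao that
the HL-property of groups is preserved by free products. The proof is
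an induction on the number of equations, based on a parity count in
the Bass--Serre tree. It uses no extension theorem for partial
isomorphisms. Instead, the Herwig--Lascar theorem and the existence of
ultraextensive structures follow from it. We also show that a
reduction to Gaifman cliques, used in the original argument, is not
valid for all groups.
\end{abstract}

\maketitle

\section{Introduction}

All structures in this paper are in finite relational languages. By a
\textbf{partial isomorphism} of a structure $C$ we mean an isomorphism
from one finite substructure of $C$ onto another. Given a set $\T$ of
structures, $C$ is \textbf{$\T$-free} when no member of $\T$ has a
homomorphism, that is, a relation-preserving map, into $C$. Hrushovski
\cite{Hr} embedded each finite graph in a finite graph in which its
partial isomorphisms extend to automorphisms. His result has the
following generalization.

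\begin{thm}[Herwig--Lascar \cite{HL}]\label{thm:HL}
Let $\T$ be a finite set of finite structures and $C$ a finite
substructure of a $\T$-free structure $D$. If all partial isomorphisms
of $C$ extend to automorphisms of $D$, then the same is true with some
finite $\T$-free $D'\supseteq C$ in place of $D$.
\end{thm}

Herwig--Lascar related this theorem to a property of free groups,
which Etedadialiabadi--Gao \cite{EG} studied for arbitrary groups.

\begin{defn}
A \textbf{left system} on subgroups $H_1,\dots,H_n$ of a group $G$
consists of finitely many equations $xH_j=gH_j$ or $xH_j=ygH_j$, where
$x,y$ are variables and $g\in G$. The group $G$ has the
\textbf{HL-property} if each unsolvable left system on finitely
generated subgroups stays unsolvable when the $H_j$ are replaced by
$N_jH_j$, for suitable normal subgroups $N_j$ of finite index.
\end{defn}

For free groups the HL-property is equivalent to Ash's theorem on
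inevitable graphs \cite{Ash}, and it implies the Ribes--Zalesskii
theorem \cite{RZ} that products of finitely generated subgroups are
profinitely closed; see \cite{ABO} for these connections. Coulbois
\cite{C} proved that the Ribes--Zalesskii property passes to free
products. Our main purpose is to give a simple proof of the
corresponding theorem for the HL-property.

\begin{thm}[{\cite[Corollary 3.8]{EG}}]\label{thm:main}
If $G_1$ and $G_2$ have the HL-property, then so does $G_1*G_2$.
\end{thm}

The argument in \cite{EG} translates the problem into one about
structures and then invokes the coherent extension theorem of
Siniora--Solecki \cite{SS} (see also \cite{HKN}). Ours works with the
equations themselves, and quotes only the Bass--Serre tree of a free
product and the Kurosh subgroup theorem. Given a solution in a
suitable finite quotient, we find either an edge that cuts the system
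into two smaller ones, or a vertex at which the whole system can be
moved into one factor.

Several ingredients are known. Trees were used for such questions by
Ribes--Zalesskii \cite{RZ}. The finite quotients in our proof are
iterated elementary abelian extensions, as in the proof of the
Ribes--Zalesskii theorem by Auinger--Steinberg \cite{AS} (see also
Zhai \cite{Z}). Hubi\v{c}ka--Kone\v{c}n\'y--Ne\v{s}et\v{r}il
\cite{HKN} prove Theorem~\ref{thm:HL} by a related iteration, which
makes small substructures tree-like. The gluing of finite actions in
Lemma~\ref{lem:base} is a standard device for subgroup separability;
compare \cite{B,C}. Our contribution is the edge-or-vertex induction
of Subsection~\ref{sub:proof}. It is a mod~$2$ form of the Helly
property of subtrees, and it handles all systems and arbitrary factors
at once.

We then recover the characterization of the HL-property given in
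\cite{EG}. If $G$ acts on structures $D$ and $D'$, $C\subseteq D$ and
$F\subseteq G$, an \textbf{$F$-embedding} is an embedding
$\pi\colon C\to D'$ with $\pi(sc)=s\pi(c)$ whenever $s\in F$ and
$c,sc\in C$. Actions on structures are always by automorphisms.

\begin{thm}[{\cite[Theorem 3.3 (i)$\Leftrightarrow$(ii)]{EG}}]
\label{thm:char}
For a group $G$ the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $G$ has the HL-property.
\item[\rm (ii)] If $\T$ is a finite set of finite structures, $G$ acts
on a $\T$-free structure $D$, and $C\subseteq D$ and $F\subseteq G$
are finite, then $C$ has an $F$-embedding into a finite $\T$-free
structure on which $G$ acts.
\end{enumerate}
In {\rm (ii)} it suffices to consider, as in \cite{EG}, faithful
actions whose orbits are named by unary predicates.
\end{thm}

A structure is a \textbf{Gaifman clique} if any two of its points
occur together in a tuple of some relation. Theorem~\ref{thm:main}
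also replaces the use of \cite{SS} in the following result, whose
terms are recalled in Subsection~\ref{sub:ultra}.

\begin{thm}[{\cite[Theorem 1.4]{EG}}]\label{thm:ultra}
Let $\T$ be a finite, possibly empty, set of finite Gaifman cliques.
Each countable $\T$-free structure is contained in a countable
$\T$-free ultraextensive structure.
\end{thm}

Theorem 3.3 of \cite{EG} has a third clause (iii), which is (ii)
restricted to sets $\T$ of Gaifman cliques, and the proof of
Theorem~\ref{thm:main} there relies on (iii)$\Rightarrow$(i). The
argument for this implication turns a forbidden structure into a
clique by adding a complete binary relation $U$. However, the map
constructed at its end is not shown to preserve $U$. We prove that the
implication is false, so Theorem~\ref{thm:char} cannot be extended to
include it.

\begin{thm}\label{thm:example}
Some polycyclic group satisfies {\rm (ii)} for all finite sets $\T$ of
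finite Gaifman cliques, but does not have the HL-property.
\end{thm}

In Section~\ref{sec:systems} we restate the HL-property in terms of
actions, and in Section~\ref{sec:free} we prove
Theorem~\ref{thm:main}. Nothing after that is needed for the main
theorem. Section~\ref{sec:ext} contains the proofs of
Theorems~\ref{thm:char}, \ref{thm:HL} and \ref{thm:ultra}, and
Section~\ref{sec:cliques} that of Theorem~\ref{thm:example}. The
description of minimal HL-extensions in \cite{EG} and Theorems 1.5 and
1.6 there are derived directly from the definitions, and we do not
revisit them.

\section{Systems of Equations}\label{sec:systems}

We write $N\fin G$ when $N$ is a normal subgroup of finite index. For
points $a,b$ of a $G$-set, $a\equiv b \pmod N$ means $Na=Nb$.

\begin{defn}
A \textit{system} over a $G$-set $X$ is a finite set of equations
\[ xc=yc', \]
where $x,y$ are variables ranging over $G$, possibly equal, and
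$c,c'\in X$ are \textit{constants}. A \textit{solution modulo $N$} is
an assignment of values to the variables under which the two sides of
each equation are congruent modulo $N$.
\end{defn}

Multiplying all values on the left by one element of $G$ preserves
solutions, both exact and modulo $N$. We call this
\textit{translating} the solution.

\begin{lem}\label{lem:systems}
$G$ has the HL-property iff, for each $G$-set $X$ with finitely
generated stabilizers, every system over $X$ that is solvable modulo
all $N\fin G$ is solvable.
\end{lem}

\begin{proof}
By intersecting, we may take all $N_j$ in the definition to be equal.
Given a left system, introduce one new variable $x_0$ and change each
equation $xH_j=gH_j$ to $xH_j=x_0gH_j$. This gives a system over
$\bigsqcup_jG/H_j$. Since we can translate by $x_0^{-1}$, solvability
is unaffected, both exactly and modulo $N$.

Conversely, if a system is solvable modulo $G$, each of its equations
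has the form $xc=ygc$. With $H=\Stab(c)$, this equation says $xH=ygH$,
and modulo $N$ it says $xNH=ygNH$.
\end{proof}

Up to renaming variables, there are only finitely many systems with at
most $n$ equations and with constants in a given finite set. Hence, if
$G$ has the HL-property and $X$ has finitely generated stabilizers,
\emph{a single $N\fin G$ serves for all these systems}: those that are
solvable modulo $N$ are solvable.

\section{The HL-Property of a Free Product}\label{sec:free}

In this section $G=G_1*G_2$, where both factors have the HL-property,
and $X$ is a $G$-set with finitely generated stabilizers.

\subsection{The tree}
Let $Y$ be the graph with vertex set $G/G_1\sqcup G/G_2$ and edge set
$G$, where the edge $g$ joins $gG_1$ to $gG_2$. It is a tree
\cite[I.4]{Se}. For $N\fin G$ the quotient $Y_N=N\backslash Y$ is a
finite bipartite multigraph with edge set $G/N$. In either graph, two
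edges meet iff they differ by right multiplication by an element of
$G_1\cup G_2$.

Given a finite $C\subseteq X$ and a point $a\in X$, let $Y(a)$ be the
subgraph of $Y$ formed by the edges $g$ with $a\in gC$, together with
their endpoints. Note that $Y(ga)=gY(a)$. Let $Y_N(a)$ be the image of
$Y(a)$ in $Y_N$. It depends only on $Na$, and its edges are those $gN$
for which $a\equiv gc\pmod N$ for some $c\in C$. We say that a vertex
or edge of $Y$ \textit{lies in} $Y_N(a)$ if its image does.

\begin{lem}\label{lem:conn}
Each finite $C_0\subseteq X$ is contained in a finite $C\subseteq X$
for which every $Y(a)$ is connected or empty.
\end{lem}

\begin{proof}
Pick one point $a$ in each orbit that meets $C_0$. Choose a finite
subtree $Z_a$ of $Y$ whose edges include $1$, a generating set of
$\Stab(a)$, and, for each $c\in C_0\cap Ga$, some $g$ with
$g^{-1}a=c$. Let $C$ consist of the points $g^{-1}a$, for these $a$
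and all edges $g$ of $Z_a$. Then $Y(a)=\Stab(a)Z_a$. This is
connected, because $sZ_a$ meets $Z_a$ for each generator $s$. All
other nonempty $Y(b)$ are translates of these.
\end{proof}

Fix such a set $C$ and a positive integer $n\geq|C|$. Call a system
\textit{small} if it has at most $n$ equations and its constants lie
in $C$. Any given system is small for some choice of $C$ and $n$. So
by Lemma~\ref{lem:systems} it suffices to find one $N\fin G$ such that
every small system solvable modulo $N$ is solvable.

\subsection{Finite quotients}
Our first quotient takes care of solutions inside a factor.

\begin{lem}\label{lem:base}
There is $N_0\fin G$ such that a small system is solvable whenever it
has a solution modulo $N_0$ with all values in the same factor $G_i$.
\end{lem}

\begin{proof}
By the Kurosh subgroup theorem \cite[I.5]{Se}, $\Stab(a)\cap G_i$ is a
free factor of $\Stab(a)$, so it is finitely generated. Hence there is
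$M_i\fin G_i$ such that small systems solvable in $G_i$ modulo $M_i$
are solvable in $G_i$. Applied to the systems $xc=xc'$, this shows
that $C$ injects into the finite $G_i$-set $B_i=M_i\backslash G_iC$.
Glue $B_1$ and $B_2$ along $C$ to form a set $B$, and let $G_i$ fix
the points outside $B_i$. This defines an action of $G$ on $B$,
written $g\cdot b$. Let $N_0$ be its kernel.

We claim that if $c,c'\in C$ and $gc=c'$ in $X$, then $g\cdot c=c'$ in
$B$. This is clear for $g\in G_1\cup G_2$. In general, $1$ and $g$ are
edges of the connected graph $Y(c')$, so they are linked by edges
$1=g_0,\dots,g_r=g$ of $Y(c')$ with $g_{k-1}^{-1}g_k\in G_1\cup G_2$.
The element $g_{k-1}^{-1}g_k$ sends $g_k^{-1}c'\in C$ to
$g_{k-1}^{-1}c'\in C$ in $X$, hence also in $B$. Composing gives the
claim.

Now let $u,u'\in G_i$ and $uc\equiv u'c'\pmod{N_0}$. Then $gc=c'$ for
some $g\in N_0u'^{-1}u$, so $u\cdot c=u'\cdot c'$ by the claim. That
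is, $uc\equiv u'c'\pmod{M_i}$. Thus a solution in $G_i$ modulo $N_0$
is one modulo $M_i$.
\end{proof}

The other quotients come from counting modulo $2$. Let $N\fin G$, and
write $+$ for symmetric difference. For a set $E$ of edges of $Y_N$,
let $\partial E$ be the set of vertices of odd degree in $E$. The map
$\partial$ is additive and $|\partial E|$ is even. For vertices $v,w$
of $Y$, let $[v,w]_N$ be the set of edges of $Y_N$ that have an odd
number of preimages on the path from $v$ to $w$. With bars denoting
images in $Y_N$, and dropping the subscript, we have
\[
[u,v]+[v,w]=[u,w],\qquad [gv,gw]=g[v,w],\qquad
\partial[v,w]=\{\bar v\}+\{\bar w\}.
\]

\begin{lem}\label{lem:parity}
For each $N\fin G$ there is $N^*\fin G$, contained in $N$, such that
$[v,w]_N\subseteq Y_N(a)$ whenever the vertices $v,w$ lie in
$Y_{N^*}(a)$.
\end{lem}

\begin{proof}
For $g\in N$ the set $[v,gv]$ does not depend on $v$, since
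$[v,gv]+[w,gw]=[v,w]+g[v,w]=\emptyset$. Hence $g\mapsto[v,gv]$ is a
homomorphism from $N$ to the finite group of edge sets of $Y_N$. Let
$N^*$ be its kernel. It is normal in $G$ because
$[hv,(hgh^{-1})hv]=h[v,gv]$. Moving $v$ or $w$ by an element of $N^*$
does not change $[v,w]$, so we may assume that both belong to $Y(a)$.
Then so does the path between them.
\end{proof}

Starting from the subgroup $N_0$ of Lemma~\ref{lem:base}, define
$N_{k+1}=N_k^*$. The next lemma will move a variable into a factor.

\begin{lem}\label{lem:move}
Let $A\subseteq C$ and $g\in G$, and suppose that the vertex $G_i$
lies in $Y_{N_1}(gc)$ for all $c\in A$. Then there are $u\in G_i$ and
$h\in G$ such that $hA\subseteq C$ and $gc\equiv uhc\pmod{N_0}$ for
all $c\in A$.
\end{lem}

\begin{proof}
The edge $g$ belongs to $Y(gc)$ for every $c\in A$. By
Lemma~\ref{lem:parity}, the set $[gG_1,G_i]_{N_0}$ is therefore
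contained in each $Y_{N_0}(gc)$. This set contains a path, possibly
empty, between the images of $gG_1$ and $G_i$: if these are distinct,
they are its only vertices of odd degree. We obtain edges
$g=g_0,g_1,\dots,g_r$, all lying in each $Y_{N_0}(gc)$, with
$g_{k-1}^{-1}g_k\in G_1\cup G_2$ and $g_r\in uN_0$ for some
$u\in G_i$.

For $c\in A$ choose $c_k\in C$ with $gc\equiv g_kc_k\pmod{N_0}$,
taking $c_0=c$. For each $k\geq1$ the small system
\[ xc_{k-1}=yc_k\qquad(c\in A) \]
is solved modulo $N_0$ by $x=1$, $y=g_{k-1}^{-1}g_k$. By
Lemma~\ref{lem:base} it is solvable, so some $h_k\in G$ sends
$c_{k-1}$ to $c_k$ for all $c\in A$. Take $h=h_r\cdots h_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}
We show by induction on $k\leq n$ that \emph{a small system $\Sigma$
with at most $k$ equations is solvable if it is solvable modulo
$N_{k+1}$.} The case $k=n$ proves the theorem.

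For $k=0$ there is nothing to prove. Let $k\geq1$, put $N=N_k$, and
let $(g_x)$ be a solution modulo $N^*$. Let $o$ be the vertex $G_1$,
and put $E_x=[o,g_xo]_N$ for each variable $x$. For an equation
$e\colon xc=yc'$ put $a_e=g_xc$, so that $a_e\equiv g_yc'\pmod{N^*}$.
Both $g_xo$ and $g_yo$ lie in $Y_{N^*}(a_e)$, so
Lemma~\ref{lem:parity} gives
\begin{equation}\label{eq:cross}
E_x+E_y\subseteq Y_N(a_e).
\end{equation}
Relative to an edge $q$ of $Y_N$, call a variable $x$ \textit{inside}
if $q\in E_x$ and \textit{outside} otherwise. Call an equation inside
or outside if both its variables are, and \textit{crossing} otherwise.

\smallskip
\emph{Case 1: some edge $q=gN$ has both an inside and an outside
equation.} Introduce a new variable $z$. For each crossing equation
$e\colon xc=yc'$, \eqref{eq:cross} provides $c''\in C$ with
$a_e\equiv gc''\pmod N$. Replace $e$ by
\[ xc=zc'',\qquad zc''=yc'. \]
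The new system implies $\Sigma$, and setting $z=g$ solves it modulo
$N$. It is the union of two systems, one in $z$ and the inside
variables, the other in $z$ and the outside variables. Each receives
one equation for every crossing equation and omits at least one
equation of $\Sigma$, so each has at most $k-1$ equations. By
induction both are solvable. Translate the two solutions so that $z=1$
in both. Together they solve $\Sigma$.

\smallskip
\emph{Case 2: there is no such edge.} Let $E$ be the set of edges that
have an inside equation, and consider any equation $e\colon xc=yc'$.
If $q\notin E_x+E_y$, then $e$ is not crossing at $q$, and the case
assumption gives $q\in E\iff q\in E_x$. Hence
$E+E_x\subseteq E_x+E_y\subseteq Y_N(a_e)$. It follows that
\[
W:=\partial E+\{\bar o\}=\partial(E+E_x)+\{\overline{g_xo}\}
\]
consists of vertices of $Y_N(a_e)$. But $W$ does not depend on $e$,
and it is nonempty because $|W|$ is odd. So the graphs $Y_N(a_e)$ have
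a common vertex. After translating the solution, we may assume that
this vertex is the image of $G_i$, where $i=1$ or $2$.

For a variable $x$, let $A_x$ be the set of constants $c$ such that
the term $xc$ occurs in $\Sigma$. Since $N\leq N_1$, the vertex $G_i$
lies in $Y_{N_1}(g_xc)$ for all $c\in A_x$. Lemma~\ref{lem:move} gives
$u_x\in G_i$ and $h_x\in G$ with $h_xA_x\subseteq C$ and
$g_xc\equiv u_xh_xc\pmod{N_0}$ for $c\in A_x$. Replace every term $xc$
of $\Sigma$ by $x(h_xc)$. The resulting system is small, and $(u_x)$
solves it modulo $N_0$. By Lemma~\ref{lem:base} it has a solution
$(u'_x)$. Then $(u'_xh_x)$ solves $\Sigma$. \qed

\section{Finite Extensions and Ultraextensive Structures}\label{sec:ext}

\subsection{Proof of Theorem~\ref{thm:char} (i)$\Rightarrow$(ii)}
\label{sub:char}
We use the free extension of \cite{HL,EG}. Let $X$ be the quotient of
the $G$-set $G\times C$ by the identifications $(gs,c)\sim(g,sc)$, for
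$s\in F$ and $c,sc\in C$. Its stabilizers are finitely generated.
Indeed, the stabilizer of the class of $(1,c)$ consists of the labels
of the closed walks at $c$ in the finite graph on $C$ that has an edge
labelled $s$ from $b$ to $sb$ whenever $s\in F$ and $b,sb\in C$.
Identify $c$ with the class of $(1,c)$, and interpret each relation
$R$ in $X$ as $G\cdot R^C$. The map $(g,c)\mapsto gc$ is a
homomorphism $X\to D$ fixing $C$. So $X$ is $\T$-free, and $C\to X$ is
an $F$-embedding.

To a finite family of maps $f_j\colon P_j\to C$, defined on subsets of
a finite set $P$, associate the system
\begin{equation}\label{eq:patch}
x_jf_j(p)=x_lf_l(p)\qquad(p\in P_j\cap P_l).
\end{equation}
We consider the finitely many systems of the following two kinds:
\begin{enumerate}
\item[(a)] there are two maps, $P_1=P_2=P$, and $|P|$ is $2$ or the
arity of a relation;
\item[(b)] $P=T\in\T$, the $j$ index the facts $R_j(\bar t_j)$ true in
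$T$, $P_j$ is the set of entries of $\bar t_j$, and
$f_j(\bar t_j)\in R_j^C$.
\end{enumerate}
Choose $N\fin G$ such that those solvable modulo $N$ are solvable. Let
$D'$ be the finite $G$-set $N\backslash X$ with the image relations.

By (a), two tuples from $C$ of a relevant length that are in the same
$G$-orbit in $D'$ are in the same orbit in $X$. Taking the tuples
$(c,c)$ and $(c,c')$ shows that $C\to D'$ is injective. Taking one
tuple in $R^C$ shows that it reflects $R$. So it is an $F$-embedding.
A homomorphism $T\to D'$ sends each $\bar t_j$ to a translate of a
tuple in $R_j^C$, and so solves a system of kind (b) modulo $N$. An
exact solution would give a homomorphism $T\to X$. Hence $D'$ is
$\T$-free. \qed

\subsection{Proof of Theorem~\ref{thm:char} (ii)$\Rightarrow$(i)}
Let $\Sigma$ be an unsolvable system over a $G$-set with finitely
generated stabilizers, and let $A$ be its set of constants. Let
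$D=G\sqcup GA$, with a unary predicate for each orbit and with binary
relations $R_c=\{(g,gc):g\in G\}$ for $c\in A$. The action on $D$ is
faithful. Let $T$ be the structure whose points are the variables and
equations of $\Sigma$, and whose only facts are $R_c(x,e)$ and
$R_{c'}(y,e)$ for each equation $e\colon xc=yc'$. A homomorphism
$T\to D$ would solve $\Sigma$, so $D$ is $\{T\}$-free.

Let $F$ contain generators of $\Stab(c)$ for each $c\in A$, and an
element sending $c$ to $c'$ for all $c,c'\in A$ in the same orbit. By
(ii) there is an $F$-embedding $\pi$ of $\{1\}\sqcup A$ into a finite
$\{T\}$-free $D'$. By the choice of $F$, $gc=c'$ implies
$g\pi(c)=\pi(c')$ for all $g\in G$ and $c,c'\in A$. Let $N$ be the
kernel of the action on $D'$. A solution $(g_x)$ modulo $N$ would give
the homomorphism
\[ x\mapsto g_x\pi(1),\qquad e\mapsto g_x\pi(c)=g_y\pi(c') \]
from $T$ to $D'$. So there is none. \qed

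\subsection{Ultraextensive structures}\label{sub:ultra}
Finite groups trivially have the HL-property. So does a finitely
generated abelian group $V$. Indeed, a left system is then linear, and
it is unsolvable iff a certain element of a finitely generated abelian
cokernel is nonzero. That element is not divisible by some $m\geq 1$,
and $N=mV$ works. By Theorem~\ref{thm:main}, finite free products of
finite and cyclic groups satisfy Theorem~\ref{thm:char}(ii). We obtain
Theorem~\ref{thm:HL} by letting the free group on the partial
isomorphisms of $C$ act on $D$.

We now recall the terminology of \cite{EG}. Let $\mathcal P_C$ be the
set of partial isomorphisms of $C$ that move some point. An
\textit{HL-extension} of $C$ is a structure $D\supseteq C$ with a map
$\phi\colon\mathcal P_C\to\Aut(D)$ such that $p\subseteq\phi(p)$ and
$\phi(p^{-1})=\phi(p)^{-1}$. It is \textit{minimal} if
$D=\langle\phi(\mathcal P_C)\rangle C$. HL-extensions $(D_i,\phi_i)$
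of $C_1\subseteq C_2$ are \textit{coherent} if $D_1\subseteq D_2$,
$\phi_1(p)\subseteq\phi_2(p)$ for $p\in\mathcal P_{C_1}$, and
$\phi_1(p)\mapsto\phi_2(p)$ extends to an embedding of
$\langle\phi_1(\mathcal P_{C_1})\rangle$ into $\Aut(D_2)$.

\begin{defn}
A structure $U$ is \textit{ultraextensive} if its partial isomorphisms
extend to automorphisms, each finite substructure has a finite
HL-extension inside $U$, and, for finite
$C_1\subseteq C_2\subseteq U$, each finite minimal HL-extension of
$C_1$ inside $U$ is coherent with a finite minimal HL-extension of
$C_2$ inside $U$.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:ultra}]
We use a familiar canonical construction; compare \cite{BM}. Given a
countable $\T$-free $A$, add one point for each finite $E\subseteq A$
and each type of $\T$-free one-point extension of $E$, with no further
relations. The image of a Gaifman clique must lie in $A$ or in one of
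these extensions, so the result is $\T$-free. Let $U(A)$ be the union
of $\omega$ iterations of this step. The action of $\Aut(A)$ extends
canonically to $U(A)$, and every finite $\T$-free extension of a
finite $E\subseteq U(A)$ embeds in $U(A)$ over $E$.

Put $U=U(A)$. By back-and-forth, partial isomorphisms of $U$ extend to
automorphisms, and $U\cong U(E)$ over $E$ for every finite
$E\subseteq U$. In particular, the action of $\Aut(E)$ on $E$ extends
to an action on $U$.

Let $C_1\subseteq C_2\subseteq U$ be finite, and let $(D_1,\phi_1)$ be
a finite minimal HL-extension of $C_1$ inside $U$. Put
$K=\langle\phi_1(\mathcal P_{C_1})\rangle$, and $s_p=\phi_1(p)$ for
$p\in\mathcal P_{C_1}$. Let $G$ be the free product of $K$ and one
cyclic group $\langle s_p\rangle$ for each pair
$\{p,p^{-1}\}\subseteq\mathcal P_{C_2}\setminus\mathcal P_{C_1}$. Here
$s_{p^{-1}}=s_p^{-1}$, and $s_p$ has order $2$ if $p=p^{-1}$ and
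infinite order otherwise. By the previous paragraph $G$ acts on $U$ so
that $K$ acts on $D_1$ as given and each $s_p$ extends $p$.

Apply Theorem~\ref{thm:char}(ii) to $D_1\cup C_2$, with $F$ consisting
of $K$ and the $s_p$. In the resulting finite structure let
$D_2=GC_2$, which contains $KC_1=D_1$, and let $\phi_2(p)$ be the
action of $s_p$. This is a minimal HL-extension of $C_2$. It is
coherent with $(D_1,\phi_1)$, since $K$ acts on $D_2$ extending its
faithful action on $D_1$. Finally, embed $D_2$ in $U$ over
$D_1\cup C_2$. The case $C_1=D_1=\emptyset$ gives the remaining clause
of the definition.
\end{proof}

\section{Forbidding Gaifman Cliques}\label{sec:cliques}

In this section we prove Theorem~\ref{thm:example}. Let
$\eps=(3+\sqrt5)/2$, $K=\Q(\eps)$ and $V=\Z[\eps]$. Conjugation in $K$
sends $\eps$ to $\eps^{-1}$. Our group is
\[ G=V\rtimes\langle t\rangle,\qquad tvt^{-1}=\eps v. \]
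We call $k$ the \textit{height} of $vt^k$. This element acts on $K$ by
$z\mapsto v+\eps^kz$. Similarly the profinite completion
$\hat G=\hat V\rtimes\hat\Z$ acts on $\hat V\otimes\Q$, to which
conjugation and all $\Q$-linear maps on $K$ extend.

\subsection{Failure of the HL-property}
Let $L=\Z\leq V$, $L'=t^2Lt^{-2}$ and $S=\langle t^5\rangle$. The left
system
\[ xL=L,\qquad yS=xS,\qquad zL'=yL',\qquad zS=\eps S \]
is solvable iff $\eps\in LSL'S$, that is, iff $\eps\in\Z+\Z\eps^k$ for
some $k\equiv2\pmod5$. But $\eps=a+b\eps^k$ implies
$\eps-\eps^{-1}=b(\eps^k-\eps^{-k})$, which forces $k=\pm1$.

On the other hand, each $N\fin G$ contains some $mV$. Choose
$k\equiv2\pmod5$ coprime to the order of $\eps$ modulo $mV$. Modulo
$mV$, $\eps$ is then a power of $\eps^k$, so it belongs to the ring
$\Z+\Z\eps^k$. Thus the system is solvable modulo $N$.

\subsection{Systems coming from cliques}

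\begin{lem}\label{lem:rec}
Let $\lambda\colon K\to\Q$ be a nonzero linear map and
$\alpha\in\hat\Z$. If $\lambda(\eps^\alpha)\in\Q$, then $\alpha\in\Z$.
\end{lem}

\begin{proof}
Scale $\lambda$ so that $\lambda(V)\subseteq\Z$ and
$b=\lambda(\eps^\alpha)\in\Z$. For $r\in\Z$, the integer
$s(r)=\lambda(\eps^r)-b$ equals $\mu\eps^r+\bar\mu\eps^{-r}-b$ for a
fixed $\mu\neq0$. So $s$ has finitely many zeros, and
$|s(r)|\leq M\eps^{|r|}$ for a constant $M$. For $n\geq1$ the integer
$a_n=(\eps^n-\eps^{-n})/\sqrt5\geq\eps^{n-1}$ divides $\eps^{2n}-1$ in
$V$. Choose $r\equiv\alpha\pmod{2n}$ with $|r|\leq n$. Then $a_n$
divides $s(r)$, so either $s(r)=0$ or $\eps^{n-|r|}\leq M\eps$. Hence
there is a finite set of integers such that, modulo each $n$, $\alpha$
is congruent to one of them. Finite sets are closed in $\hat\Z$, so
$\alpha\in\Z$.
\end{proof}

If $\T$ consists of Gaifman cliques, then every system used in
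Subsection~\ref{sub:char} has the property that any two points of $P$
lie in a common $P_j$. The next proposition therefore completes the
proof of Theorem~\ref{thm:example}.

\begin{prop}
Consider a system \eqref{eq:patch} over a $G$-set $X$ in which any two
points of $P$ lie in a common $P_j$. If it is solvable modulo every
$N\fin G$, then it is solvable.
\end{prop}

\begin{proof}
By compactness there are $x_j\in\hat G$ satisfying the equations in
$\varprojlim N\backslash X$. An equation $xc=x'c'$ holds there iff
\begin{equation}\label{eq:closure}
c'=gc\quad\text{and}\quad x^{-1}x'g\in\overline{\Stab(c)}
\quad\text{for some }g\in G.
\end{equation}
Let $\alpha_j\in\hat\Z$ be the height of $x_j$, and write $j\sim l$ if
$\alpha_j-\alpha_l\in\Z$. Our aim is to make all heights integers.

Let $p\in P_j$ and $H=\Stab(f_j(p))$. Call $p$ \textit{flat} if
$H\leq V$. Otherwise $H\cap V$ is invariant under an irrational power
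of $\eps$, so either $H$ has finite index in $G$, or $H\cap V=0$. In
the last case $H$ is cyclic and fixes a unique $z\in K$. We then call
$p$ \textit{centered} and put $z_p=x_jz$. By \eqref{eq:closure}, these
notions do not depend on $j$. For centered $p,q\in P_j$ we have
\begin{equation}\label{eq:diff}
z_p-z_q=\eps^{\alpha_j}u\quad\text{with }u\in K.
\end{equation}
Let $I$ be the set of $j$ for which $P_j$ has a flat point, and $J$
the set of $j$ for which it has centered points $p,q$ with
$z_p\neq z_q$.

\emph{Step 1: all members of $I$ are equivalent.} If $P_j$ and $P_l$
share a flat point, then $j\sim l$ by \eqref{eq:closure}. Any two flat
points lie in a common $P_k$, so the claim follows.

\emph{Step 2: all members of $J$ are equivalent.} First let
$p,q\in P_j$ and $p,r\in P_l$ be centered, with
$z_p-z_q=\eps^{\alpha_j}u$, $z_p-z_r=\eps^{\alpha_l}u'$ and
$u,u'\neq0$. Since $q,r$ lie in a common $P_k$, \eqref{eq:diff} shows
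that $z_r-z_q=\eps^{\alpha_j}u-\eps^{\alpha_l}u'$ has rational norm.
So $\eps^{\alpha_j-\alpha_l}u\overline{u'}$ has rational trace, and
$j\sim l$ by Lemma~\ref{lem:rec}. For arbitrary $j,l\in J$, choose
centered $p\in P_j$ and $p'\in P_l$ with $z_p\neq z_{p'}$, and pass
through a $P_k$ containing both.

\emph{Step 3: if some flat point $r$ has a stabilizer of rank at most
$1$, then all members of $I\cup J$ are equivalent.} Let $j\in J$, and
take $p,q\in P_j$ with $u\neq0$ in \eqref{eq:diff}. Choose
$P_l\ni r,p$ and $P_k\ni r,q$, and put $H=\Stab(f_l(r))$. By
\eqref{eq:closure}, $x_k\in x_l\overline HG$. Hence
$z_p-z_q\in\eps^{\alpha_l}(\overline H+K)$, that is,
$\eps^{\alpha_j-\alpha_l}u\in\overline H+K$. Applying a nonzero linear
map that vanishes on $H$, we get $j\sim l\in I$ from
Lemma~\ref{lem:rec}.

\emph{Step 4: the heights can be made integers.} Translate the
solution so that $\alpha_j\in\Z$ for all $j\in I\cup J$ if these
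indices are all equivalent, and put $m=1$. In the remaining
\emph{exceptional} case, arrange this for $j\in J$ only. Then
$I\cap J=\emptyset$, and by Step 3 we can choose $m$ so that $mV$
fixes $f_j(p)$ for all flat $p\in P_j$.

Let $j\notin J$. The stabilizers of the non-flat points in $f_j(P_j)$
have finite index in $G$ or in the cyclic stabilizer of a single point
of $K$. So some $h_j\in G\setminus V$ fixes all these points. Passing
to powers, we may assume that $h_j\in(mV)t^d$ for a common $d\geq1$,
with $t^d$ central modulo $mV$. For $\beta\in\hat\Z$, replacing $x_j$
by $x_jh_j^\beta$ adds $d\beta$ to $\alpha_j$ and does not change
$x_jf_j(p)$ for non-flat $p$. As $\hat\Z=\Z+d\hat\Z$, we can thus make
$\alpha_j$ an integer for each $j\notin I\cup J$. In the exceptional
case, do this also for $j\in I$, using a common $\beta$, as Step 1
allows. For flat $p$ this multiplies every $x_jf_j(p)$ by the same
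element $t^{d\beta}$, so we still have a solution.

\emph{Step 5: reduction to $V$.} Replacing $f_j$ by $t^{\alpha_j}f_j$,
we may assume that all $x_j\in\hat V$. Consider \eqref{eq:closure} for
one equation, with $H=\Stab(c)$. The height of $g$ is an integer in
the closure of the group of heights of $H$, so it is the height of an
element of $H$. We may therefore take $g\in V$. Since $H/(H\cap V)$ is
trivial or infinite cyclic,
$\overline H\cap\hat V=\overline{H\cap V}$. Approximating the $x_j$ by
elements of $V$ now gives solutions in $V$ modulo every finite index
subgroup of $V$. As $V$ has the HL-property, the system is solvable.
\end{proof}

\end{document}
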